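\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\famm}[2]{(#1\mid#2)}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\wit}{\vartriangleleft}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\xF}{\mathbf{F}}
\newcommand{\bX}{\boldsymbol{X}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title[Finite supports and critical points]{Finite supports, partial liftings, and critical points between varieties of algebras}
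\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vec A$ be a diagram of finite algebras in a variety~$\cV$, indexed by a finite lattice of order-dimension $d>0$, and let $\cW$ be a variety of finite similarity type. Gillibert proved that if the diagram of compact congruence semilattices of~$\vec A$ has no partial lifting in~$\cW$, then the congruence lattice of some $A\in\cV$ of cardinality~$\aleph_{d-1}$ is not represented in~$\cW$. We give a short, self-contained proof, in which $A$ is a free algebra. The same argument yields his general Condensate Lifting Lemma for gamps.

We also give a direct proof of his theorem that there are lattices of cardinality~$\aleph_1$ without any congruence $n$-permutable, congruence-preserving extension. This proof uses no partial algebras.
\end{abstract}
\maketitle

\section{Introduction}

The finitely generated congruences of an algebra~$A$ form a $(\vee,0)$-semilattice $\Conc A$, whose ideal lattice is isomorphic to the congruence lattice $\Con A$. Given varieties $\cV$ and~$\cW$, one asks whether each $A\in\cV$ admits some $B\in\cW$ with $\Conc A\cong\Conc B$. If not, the least size of $\Conc A$ for a counterexample~$A$ is the \emph{critical point} $\crit(\cV;\cW)$.

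Upper bounds for critical points can be obtained from diagrams. Let $\vec A$ be a diagram of finite algebras of~$\cV$, indexed by a finite lattice of order-dimension~$d$, such that $\Conc\circ\vec A$ is not isomorphic to $\Conc\circ\vec B$ for any diagram~$\vec B$ in~$\cW$. The \emph{condensates} of Gillibert~\cite{G1} give $\crit(\cV;\cW)\le\aleph_d$ if $\cW$ has countable type, and $\crit(\cV;\cW)\le\aleph_{d-1}$ if $\cW$ is finitely generated and congruence-distributive. In~\cite{G3} he reached the smaller bound for all $\cW$ of finite type by using \emph{partial liftings}. These are diagrams of certain partial structures, called \emph{gamps} (cf. Section~\ref{S:Partial}).

\begin{theorem}[Gillibert \cite{G3}]\label{T:main}
Let $\cV$ and $\cW$ be varieties, with $\cW$ of finite similarity type. Let $P$ be a finite lattice of order-dimension $d>0$, and let $\vec A$ be a $P$-indexed diagram of finite algebras in~$\cV$. If $\Conc\circ\vec A$ has no partial lifting in~$\cW$, then some $A\in\cV$ of cardinality~$\aleph_{d-1}$ satisfies $\Conc A\not\cong\Conc B$ for all $B\in\cW$.
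\end{theorem}

Behind this result is the Condensate Lifting Lemma for gamps \cite[Theorem~9.3]{G3}, which allows infinite index posets and is applied in~\cite{G4}. We prove it too (Corollary~\ref{C:CLL}).

A related question concerns congruence-preserving extensions. Gillibert and Wehrung \cite[Chapter~5]{GiWe1} found lattices of cardinality~$\aleph_1$ having no congruence-permutable extension of this kind. For congruence $n$-permutability, examples of cardinality~$\aleph_2$ follow from work of Plo\v s\v cica~\cite{Pl08}. The second main result of~\cite{G3}, Theorem~10.7 there, lowers this to~$\aleph_1$. The lattices it mentions are described in Section~\ref{S:Ext}.

\begin{theorem}[Gillibert \cite{G3}]\label{T:ext}
Let $n\ge2$, and let $\cV$ be a lattice variety containing one of $M_3$, $L_2$, $L_3$, $L_4$, or the dual of one of them. Then $\cV$ contains a bounded, congruence $(n+1)$-permutable lattice~$L$ of cardinality~$\aleph_1$ such that no congruence-preserving extension of~$L$, in any variety of lattices, is congruence $n$-permutable.
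\end{theorem}

The original proofs develop the categories of pregamps and gamps, their quotients and colimits, and a theory of locally finite properties. They then invoke the condensates and the Armature Lemma of~\cite{GiWe1}, and the Kuratowski index of~\cite{GiWe2}. We need none of these results, for three reasons.

First, we pass to quotients of~$B$ \emph{before} choosing finite subsets. Each requirement on a partial lifting then asks for finitely many witnesses in an ordinary algebra, and no gamp is ever factored. Second, the only properties of a condensate that matter are that its projections are onto and that its elements have finite supports. A free algebra has both properties, and for it the choice of generic indices is a single recursion. Third, for Theorem~\ref{T:ext} it suffices to follow one element of the extension along a row and a column of an $\omega\times\omega_1$ array.

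Several ideas come from earlier work. Choosing finite sets along a lower finite poset is the idea of \cite[Lemma~7.8]{G3}, and equation~\eqref{E:transfer} below is what the Armature Lemma expresses in our setting. Lemma~\ref{L:lifter} is a direct form of the bound of the Kuratowski index by the order-dimension \cite[Proposition~4.7]{GiWe2}, whose proof descends from Kuratowski's~\cite{Kur}. Applying free set arguments to the generators of a free object goes back to Wehrung~\cite{We98} and to Plo\v s\v cica, T\r uma, and Wehrung~\cite{PTW}. In Section~\ref{S:Ext}, the sublattices $X_0,X_1,X_2$, the maps~$t_k$, and the device of meeting with $x_1$ and~$x_2$ are taken from \cite[Lemma~10.6]{G3}.

\section{Basic Concepts}

Algebras are nonempty. We write $\Theta_A(x,y)$ for the congruence of~$A$ generated by~$(x,y)$. For a homomorphism $f\colon A\to A'$, the $(\vee,0)$-homomorphism $\Conc f$ sends $\Theta_A(x,y)$ to $\Theta_{A'}(f(x),f(y))$. If $f$ is onto and $\Con A'$ is identified with the interval of $\Con A$ above $\ker f$, then $\Conc f$ is the map $\alpha\mapsto\alpha\vee\ker f$.

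A subset $D$ of an algebra is regarded as a partial algebra: a term is \emph{defined in~$D$} at a tuple if the values of all its subterms lie in~$D$. A map $g$ between two such subsets is a \emph{morphism} if $\ell(\vec x)=y$ implies $\ell(g(\vec x))=g(y)$, for every basic operation~$\ell$ and all $\vec x,y$ in the domain of~$g$.

For a poset $P$, the set of non-maximal elements is~$P^=$, and $P\dnw p=\setm{r\in P}{r\le p}$. A finite poset has \emph{order-dimension} at most~$d$ if its order is the intersection of $d$ linear orders. Throughout, $\vec A$ stands for a diagram of algebras $\famm{A_p,f_{p,q}}{p\le q\text{ in }P}$.

An algebra is \emph{congruence $m$-permutable} if $\alpha\vee\beta=\alpha\circ\beta\circ\alpha\circ\cdots$, with $m$ factors, for all congruences $\alpha$ and~$\beta$. An extension $B$ of~$L$ is \emph{congruence-preserving} if restriction is a bijection, hence a lattice isomorphism, from $\Con B$ onto $\Con L$. In that case $B/\theta$ is a congruence-preserving extension of $L/(\theta\cap L^2)$, for every $\theta\in\Con B$.

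\section{Partial liftings}\label{S:Partial}

We collect the closure conditions of \cite[Definition~6.3]{G3} into a single relation.

\begin{definition}\label{D:wit}
For subsets $E\subseteq D$ of an algebra~$C$, we write $E\wit D$ if the following conditions hold.
\begin{itemize}
\item[(a)] Every basic operation sends tuples from $E$ into~$D$.
\item[(b)] Every element of $\Conc C$ is a finite join of congruences $\Theta_C(x,y)$ with $x,y\in D$.
\item[(c)] If $x,y,x_i,y_i\in E$ for $i<m$ and $\Theta_C(x,y)\le\bigvee_{i<m}\Theta_C(x_i,y_i)$, then there are $k\ge1$, terms $t_0,\dots,t_k$, and a tuple $\vec z$ from~$D$ such that
\[
x=t_0(\vec x,\vec y,\vec z),\quad y=t_k(\vec x,\vec y,\vec z),\quad
t_j(\vec y,\vec x,\vec z)=t_{j+1}(\vec x,\vec y,\vec z)\ \ (j<k),
\]
with all these evaluations defined in~$D$.
\item[(d)] If $x,y\in E$ and $(x,y)\in\bigvee\Gamma$ for a finite $\Gamma\subseteq\Conc C$, then there is a sequence $x=z_0,\dots,z_k=y$ in~$D$ such that each $(z_j,z_{j+1})$ belongs to a member of~$\Gamma$.
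\end{itemize}
\end{definition}

The relation $E\wit D$ persists if $E$ is shrunk or $D$ is enlarged.

\begin{lemma}\label{L:wit}
The relation $E\wit C$ holds for every subset $E$ of an algebra~$C$. If $E$, $\Conc C$, and the similarity type are finite, then $E\wit D$ for some finite nonempty $D\subseteq C$.
\end{lemma}

\begin{proof}
For $D=C$, conditions (a), (b), and (d) are clear, and (c) is Mal'cev's description of generated congruences. Indeed, the pairs $(t(\vec x,\vec y,\vec z),t(\vec y,\vec x,\vec z))$ form a reflexive and symmetric subalgebra of~$C^2$ containing every $(x_i,y_i)$. Its transitive closure is therefore a congruence containing $(x,y)$. A path from $x$ to~$y$ gives $t_0,\dots,t_{k-1}$, and for $t_k$ we take a variable evaluated at~$y$.

Under the finiteness assumptions each condition has only finitely many instances. In~(c) this is because only the \emph{set} of pairs $(x_i,y_i)$ matters, up to renaming variables. Each instance is witnessed by finitely many elements of~$C$. Let $D$ be any finite nonempty set containing $E$ and all these elements.
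\end{proof}

\begin{definition}\label{D:lifting}
Let $\vec S=\famm{S_p,\phi_{p,q}}{p\le q\text{ in }P}$ be a diagram of $(\vee,0)$-semilattices. A \emph{concrete partial lifting} of $\vec S$ in~$\cW$ consists of algebras $B_p\in\cW$, isomorphisms $\varepsilon_p\colon\Conc B_p\to S_p$, subsets $Y_p^*\subseteq Y_p\subseteq B_p$, and a diagram of morphisms $g_{p,q}\colon Y_p\to Y_q$, such that, with $\delta_p=\varepsilon_p\circ\Theta_{B_p}$,
\begin{enumerate}
\item $\delta_q(g_{p,q}(x),g_{p,q}(y))=\phi_{p,q}(\delta_p(x,y))$ for all $p\le q$ and all $x,y\in Y_p$;
\item $\emptyset\wit Y_p^*\wit Y_p$ in~$B_p$, for all $p$;
\item $g_{p,q}(Y_p)\wit Y_q^*$ in~$B_q$, for all $p<q$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:dictionary}
These data form a partial lifting in the sense of \cite[Definition~6.14]{G3}, with gamps $(Y_p^*,Y_p,\delta_p,S_p)$ and morphisms $(g_{p,q},\phi_{p,q})$. That definition asks for the following properties.
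\begin{itemize}
\item Each gamp is \emph{strong} and \emph{congruence-tractable}. These are (a) and (c) for $Y_p^*\wit Y_p$.
\item Each gamp is \emph{distance-generated}. This is (b) for $\emptyset\wit Y_p^*$.
\item Each gamp has an \emph{isomorphic realization}. Here it is $(B_p,\varepsilon_p^{-1})$.
\item Each gamp belongs to~$\cW$, meaning that the quotient of $Y_p$ by any ideal $I$ of~$S_p$ satisfies the identities of~$\cW$. This quotient is a partial subalgebra of $B_p/\bigvee\varepsilon_p^{-1}(I)\in\cW$.
\item For $p<q$ the morphism is \emph{strong} and \emph{congruence-cuttable}. These are (a) and (d) for $g_{p,q}(Y_p)\wit Y_q^*$.
\end{itemize}
So it is enough to construct concrete partial liftings.
\end{remark}

\section{Lifters and supports}

The next definition keeps two axioms of the $\aleph_0$-lifters of \cite{GiWe1,G3}, and two properties of condensates.

\begin{definition}\label{D:weak}
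A \emph{weak lifter} of a poset $P$ is a set $\cU$ of subsets of a set~$X$, ordered by inclusion, together with an isotone map $\partial\colon\cU\to P$, such that the following statements hold for $\cU^==\partial^{-1}(P^=)$.
\begin{enumerate}
\item Each member of $\cU^=$ has only finitely many subsets in~$\cU$.
\item Whenever a finite set $S(u)\subseteq X$ is assigned to each $u\in\cU^=$, there is an isotone map $\sigma\colon P\to\cU$ with $\partial\sigma(p)=p$ for all~$p$, and
\[
S(\sigma(p))\cap\sigma(q)\subseteq\sigma(p)\quad\text{for all }p<q.
\]
\end{enumerate}
A \emph{weak condensate} of $\vec A$ over~$\cU$ is an algebra $A$ with surjective homomorphisms $\pi_u\colon A\to A_{\partial u}$, for $u\in\cU$, such that every $a\in A$ has a \emph{support}. By this we mean a finite set $F\subseteq X$ such that
\[
\pi_v(a)=f_{\partial u,\partial v}(\pi_u(a))\quad\text{for all }u\subseteq v\text{ in }\cU\text{ with }F\cap v\subseteq u.
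\]
\end{definition}

Any finite superset of a support is again a support. A common support of some elements is a support of every element of the subalgebra they generate.

For the next two lemmas, let $P$ be a finite poset whose order is the intersection of linear orders $\le_0,\dots,\le_{d-1}$, where $d>0$. Put
\[
\Lambda=\omega_0\times\dots\times\omega_{d-1},\qquad X=P\times\Lambda.
\]
Let $\cU_P$ be the set of all maps $u\colon P\dnw p\to\Lambda$, where $p\in P$. We identify $u$ with its graph, a finite subset of~$X$, and we put $\partial u=p$.

\begin{lemma}\label{L:lifter}
The set $\cU_P$ is a weak lifter of~$P$.
\end{lemma}

\begin{proof}
Only condition~(2) needs proof. Let $S$ be given, and put $S(u)=\emptyset$ if $\partial u$ is maximal. We construct a map $\xi=(\xi_0,\dots,\xi_{d-1})\colon P\to\Lambda$ by choosing the ordinals $\xi_i(r)\in\omega_i$ one at a time. The index $i$ decreases from $d-1$ to~$0$, and for each~$i$ the element $r$ increases along~$\le_i$.

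At stage $(i,r)$, consider the maps $u\in\cU_P$ with $\partial u<_ir$ that agree with all choices made so far. Every $s$ in the domain of such a map satisfies $s<_ir$, so only the coordinates of $u(s)$ in $\omega_0\times\dots\times\omega_{i-1}$ are still free. Hence there are fewer than $\aleph_i$ such maps (finitely many if $i=0$). Choose $\xi_i(r)\in\omega_i$ different from $\lambda_i$ for every pair $(s,\lambda)$ in the union of the corresponding sets~$S(u)$.

Put $\sigma(p)=\xi\res(P\dnw p)$. If $r\not\le p$, then $p<_ir$ for some~$i$. So $\sigma(p)$ was among the maps considered at stage $(i,r)$, and $(r,\xi(r))\notin S(\sigma(p))$. Therefore $S(\sigma(p))\cap\sigma(q)\subseteq\sigma(p)$ for all $p$ and~$q$.
\end{proof}

\begin{lemma}\label{L:free}
Assume that $P$ has a least element~$0$, and let $\vec A$ be a $P$-indexed diagram of finite algebras in a variety~$\cV$. The free algebra of $\cV$ on $\aleph_{d-1}$ generators is a weak condensate of $\vec A$ over~$\cU_P$.
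\end{lemma}

\begin{proof}
Take as free generators the $\aleph_{d-1}$ triples $(r,\lambda,a)$ with $(r,\lambda)\in X$ and $a\in A_r$. Fix $c\in A_0$. For $u\in\cU_P$ with $\partial u=p$, define $\pi_u$ by
\[
\pi_u(r,\lambda,a)=
\begin{cases}
f_{r,p}(a)&\text{if }(r,\lambda)\in u,\\
f_{0,p}(c)&\text{otherwise.}
\end{cases}
\]
It is onto, since $\pi_u(p,u(p),a)=a$. If $u\subseteq v$ and $(r,\lambda)$ belongs to both or to neither of $u$ and~$v$, then $\pi_v$ and $f_{\partial u,\partial v}\circ\pi_u$ agree at $(r,\lambda,a)$. Thus $\set{(r,\lambda)}$ is a support of this generator, and so every element has a support.
\end{proof}

The rest of this section is not needed for Theorem~\ref{T:main}. It shows that Definition~\ref{D:weak} covers the setting of \cite[Theorem~9.3]{G3}, whose definitions we recall.

A \emph{kernel} of a poset $X$ is a finite subset~$V$ containing, for each $x\in X$, a largest element $V\cdot x$ below~$x$. A \emph{norm-covering} of~$P$ is a poset~$X$, in which every finite subset lies in a kernel, with an isotone map $\partial\colon X\to P$. An ideal (nonempty directed lower subset) $u$ of~$X$ is \emph{sharp} if $\setm{\partial x}{x\in u}$ has a largest element~$\partial u$. An \emph{$\aleph_0$-lifter} $(X,\bX)$ is a norm-covering $X$ with a set $\bX$ of sharp ideals satisfying (1) and~(2) of Definition~\ref{D:weak}. In particular, $\bX$ is a weak lifter. The \emph{condensate} $\xF(X)\otimes\vec A$ is the directed colimit of the products $\prod_{x\in V}A_{\partial x}$, over all kernels~$V$, along the maps
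\[
(a_x)_{x\in V}\mapsto\bigl(f_{\partial(V\cdot y),\partial y}(a_{V\cdot y})\bigr)_{y\in W}\qquad(V\subseteq W).
\]

\begin{lemma}\label{L:cond}
If $(X,\bX)$ is an $\aleph_0$-lifter of~$P$, then $\xF(X)\otimes\vec A$ is a weak condensate of $\vec A$ over~$\bX$.
\end{lemma}

\begin{proof}
For a kernel $V$ and $u\in\bX$, the set $V\cap u$ has a largest element $V\cdot u$, because $u$ is an ideal. If $a$ is represented by $(a_x)_{x\in V}$, put $\pi_u(a)=f_{\partial(V\cdot u),\partial u}(a_{V\cdot u})$. This is well defined, since $V\cdot(W\cdot u)=V\cdot u$ for $V\subseteq W$. If $u\subseteq v$ and $V\cap v\subseteq u$, then $V\cdot u=V\cdot v$, so $V$ is a support of~$a$. Finally, choose $V$ containing some $x\in u$ with $\partial x=\partial u$. Then $\partial(V\cdot u)=\partial u$, so $\pi_u$ is onto.
\end{proof}

\section{The lifting theorem}

\begin{theorem}\label{T:lift}
Let $A$ be a weak condensate of $\vec A$ over a weak lifter $\cU$ of a poset~$P$, and assume that $\Conc A_p$ is finite for each $p\in P^=$. Let $\cW$ be a variety of finite similarity type, and let $B\in\cW$ satisfy $\Conc B\cong\Conc A$. Then $\Conc\circ\vec A$ has a concrete partial lifting in~$\cW$ in which every $B_p$ is a quotient of~$B$, the set $Y_p$ is finite for $p\in P^=$, and $Y_p^*=Y_p=B_p$ for maximal~$p$.
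\end{theorem}

\begin{proof}
Fix an isomorphism $\chi\colon\Conc B\to\Conc A$ and extend it to the congruence lattices. For $u\in\cU$ put $\theta_u=\chi^{-1}(\ker\pi_u)$. Then $\chi$ maps the interval above~$\theta_u$ onto the interval above $\ker\pi_u$. As $\pi_u$ is onto, this gives an isomorphism $\varepsilon_u\colon\Conc(B/\theta_u)\to\Conc A_{\partial u}$. For $x,y\in B$ it sends $\Theta_{B/\theta_u}(x/\theta_u,y/\theta_u)$ to
\[
\delta_u(x,y)=(\Conc\pi_u)\bigl(\chi(\Theta_B(x,y))\bigr).
\]
In particular, $\delta_u(x,y)=0$ if and only if $(x,y)\in\theta_u$.

The congruence $\chi(\Theta_B(x,y))$ is generated by finitely many pairs of elements of~$A$. Let $F(x,y)$ be a common support of these elements. If $u\subseteq v$ and $F(x,y)\cap v\subseteq u$, then $\pi_v$ and $f_{\partial u,\partial v}\circ\pi_u$ agree on them, so
\begin{equation}\label{E:transfer}
\delta_v(x,y)=(\Conc f_{\partial u,\partial v})(\delta_u(x,y)).
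\end{equation}

We now choose subsets $Z_v^*\subseteq Z_v$ of~$B$, for $v\in\cU$, such that $E_v=\bigcup\famm{Z_u}{u\subsetneq v}$ is contained in $Z_v^*$ and
\begin{equation}\label{E:wit}
E_v/\theta_v\wit Z_v^*/\theta_v\wit Z_v/\theta_v\quad\text{in }B/\theta_v.
\end{equation}
For $v\in\cU^=$ we take these sets finite, by induction on the number of subsets of~$v$ in~$\cU$. All these subsets belong to~$\cU^=$, so $E_v$ is finite, and $\Conc(B/\theta_v)$ is finite as well. Hence it suffices to apply Lemma~\ref{L:wit} twice and to pick representatives. For $v\notin\cU^=$ we take $Z_v^*=Z_v=B$, and \eqref{E:wit} holds by the same lemma.

For $u\in\cU^=$, let $Z_u^+$ be the finite set consisting of $Z_u$ and the values of the basic operations on~$Z_u$. Put $S(u)=\bigcup\famm{F(x,y)}{x,y\in Z_u^+}$, and let $\sigma$ be given by Definition~\ref{D:weak}(2). For $p\in P$ and $u=\sigma(p)$, put
\[
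B_p=B/\theta_u,\qquad\varepsilon_p=\varepsilon_u,\qquad Y_p^*=Z_u^*/\theta_u,\qquad Y_p=Z_u/\theta_u,
\]
and let $g_{p,p}$ be the identity.

Let $p<q$, $u=\sigma(p)$, and $v=\sigma(q)$. Then $u\subsetneq v$, so $Z_u\subseteq E_v$. By the choice of~$\sigma$, equation~\eqref{E:transfer} holds for all $x,y\in Z_u^+$. Hence elements of $Z_u^+$ that are congruent modulo~$\theta_u$ are congruent modulo~$\theta_v$. Applied to pairs from~$Z_u$, this shows that
\[
g_{p,q}\colon Y_p\to Y_q,\qquad x/\theta_u\mapsto x/\theta_v\quad(x\in Z_u)
\]
is well defined. Applied to pairs $(\ell(\vec x),y)$ with $\vec x,y$ in~$Z_u$, it shows that $g_{p,q}$ is a morphism. These maps visibly form a diagram. Condition~(1) of Definition~\ref{D:lifting} is~\eqref{E:transfer}. Conditions (2) and~(3) follow from~\eqref{E:wit}, because $g_{p,q}(Y_p)\subseteq E_v/\theta_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
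The algebras $A_p$ are not all trivial, for otherwise trivial algebras of~$\cW$ would lift $\Conc\circ\vec A$. So they generate a nontrivial, locally finite subvariety of~$\cV$. Its free algebra $A$ on $\aleph_{d-1}$ generators has cardinality~$\aleph_{d-1}$. By Lemmas~\ref{L:lifter} and~\ref{L:free}, $A$ is a weak condensate of $\vec A$ over a weak lifter. If $\Conc A\cong\Conc B$ for some $B\in\cW$, then Theorem~\ref{T:lift} gives a partial lifting of $\Conc\circ\vec A$ in~$\cW$, contrary to the assumption.
\end{proof}

This proof works for every finite poset with a least element. Combining Theorem~\ref{T:lift} with Lemma~\ref{L:cond} instead, we obtain \cite[Theorem~9.3]{G3}.

\begin{corollary}\label{C:CLL}
Let $(X,\bX)$ be an $\aleph_0$-lifter of a poset~$P$, and let $\vec A$ be a $P$-indexed diagram in a variety, with $\Conc A_p$ finite for all $p\in P^=$. Suppose that $\Conc B\cong\Conc(\xF(X)\otimes\vec A)$ for a member $B$ of a variety $\cW$ of finite similarity type. Then $\Conc\circ\vec A$ has a partial lifting in~$\cW$ whose gamp at~$p$ is finite for $p\in P^=$, and is the gamp of a quotient algebra of~$B$ for maximal~$p$.
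\end{corollary}

\begin{remark}
The refinements in \cite[Remark~9.4 and Theorem~9.6]{G3} have the same proof.

If $B$ is a lattice, we may require $x<y$ in~(b), and replace the sequence in~(d) by a chain from $x\wedge y$ to $x\vee y$. If $B$ is congruence $n$-permutable, we may require that any $x_0,\dots,x_n\in E$ admit $x_0=y_0,\dots,y_n=x_n$ in~$D$ such that $(y_k,y_{k+1})$ lies in the join of the $\Theta_C(x_i,x_{i+1})$ with $i\not\equiv k\pmod 2$. In both cases Lemma~\ref{L:wit} remains true for the quotients $C$ of~$B$, so we get a lattice partial lifting, or a congruence $n$-permutable one.

If the members of $\cW$ with finite congruence lattice are finite, we may choose $Z_v^*$ to meet every $\theta_v$-class. Then $Y_p=B_p$ for all~$p$, and the result is a lifting by algebras.
\end{remark}

\section{Congruence-preserving extensions}\label{S:Ext}

In this section $K$ is one of the following lattices, given by their covering relations.
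\begin{align*}
M_3&:\quad 0\prec x_1,x_2,x_3\prec1;\\
L_2&:\quad 0\prec a\prec x_1\prec1,\quad 0\prec b\prec x_2\prec 1,\quad a,b\prec x_3\prec1;\\
L_3&:\quad 0\prec x_1\prec b\prec1,\quad 0\prec a\prec x_2\prec b,\quad a\prec x_3\prec1;\\
L_4&:\quad 0\prec x_1,x_2\prec a\prec1,\quad 0\prec x_3\prec1.
\end{align*}
In each case $x_1\wedge x_2=0$ and $x_1\vee x_3=x_2\vee x_3=1$. Consider the sublattices
\[
X_0=\set{0,x_3,1},\qquad X_k=\set{0,x_k\wedge x_3,x_k,x_3,1}\quad(k=1,2).
\]
Each of $X_1$, $X_2$ is either the square $\two^2$ or the square with a new zero added, so it is distributive.

\begin{lemma}\label{L:perm}
Finite products and directed unions of congruence $m$-permutable lattices are congruence $m$-permutable. A chain with $m$ elements is congruence $m$-permutable. The lattices $X_1$, $X_2$, and $K$ are congruence $3$-permutable.
\end{lemma}

\begin{proof}
Every congruence of a finite product of lattices is a product of congruences. In a directed union, a path with steps in $\alpha\cup\beta$ lies in a single member. This proves the first statement.

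To prove $m$-permutability it suffices to join every pair $(x,y)\in\alpha\vee\beta$ by a path of at most $m-1$ steps in $\alpha\cup\beta$; we can then merge steps and insert trivial ones. Every covering pair in $[x\wedge y,x\vee y]$ belongs to $\alpha\cup\beta$. This settles chains and the square. It also settles all pairs in a five-element $X_k$ other than $\set{0,1}$. For that pair, put $c=x_k\wedge x_3$ and assume that $(0,c)\in\alpha$. If $(c,z)\in\alpha$ for some $z\in\set{x_k,x_3}$, use the path $0,z,1$. Otherwise $(c,1)\in\beta$, and we use $0,c,1$.

The lattice $M_3$ is simple. In the other three lattices, collapsing any covering pair collapses $(x_3,1)$, so $\mu=\Theta_K(x_3,1)$ is the least nonzero congruence. Its nontrivial classes are
\begin{align*}
&\set{a,x_1},\ \set{b,x_2},\ \set{x_3,1}&&\text{in }L_2,\\
&\set{0,x_1},\ \set{a,x_2,b},\ \set{x_3,1}&&\text{in }L_3,\\
&\set{0,x_1,x_2,a},\ \set{x_3,1}&&\text{in }L_4.
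\end{align*}
So $K/\mu$ is a square or a chain with at most three elements. Any two nonzero congruences of~$K$ contain~$\mu$, and therefore $3$-permute.
\end{proof}

Let $\infty$ be a new symbol. For a finite set $F\subseteq\omega_1$, put $i^F=i$ if $i\in F$, and $i^F=\infty$ otherwise. An array
\[
m\colon(\omega\cup\set{\infty})\times(\omega_1\cup\set{\infty})\to K
\]
has \emph{support}~$F$ if $m(i,j)=m(i^F,j^F)$ for all $i$ and~$j$. Let $M$ be the bounded lattice of all arrays that have a support and satisfy
\[
m(\infty,\infty)\in X_0,\qquad m(i,\infty)\in X_1\ \ (i<\omega),\qquad m(\infty,j)\in X_2\ \ (j<\omega_1).
\]
It has cardinality~$\aleph_1$. Write $\pi_{i,j}(m)=m(i,j)$. Let $h_0\colon X_0\to\two$ be the bound-preserving map with $h_0(x_3)=1$.

Given a congruence-preserving extension $B$ of a lattice and a homomorphism $\pi$ defined on that lattice, let $\theta(\pi)$ denote the congruence of~$B$ extending $\ker\pi$.

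\begin{lemma}\label{L:key}
Let $B$ be a lattice that is a congruence-preserving extension of~$M$, and let $y\in B$ lie between the bounds $0$ and $1$ of~$M$. If $y\equiv0$ modulo $\theta(h_0\circ\pi_{\infty,\infty})$, then $y\equiv0$ modulo $\theta(\pi_{\infty,\infty})$.
\end{lemma}

\begin{proof}
For $z\in B$, the restriction of $\Theta_B(y,z)$ to~$M$ is compact, so it is generated by finitely many pairs. Let $F(z)$ be a common support of their entries. We have $(y,z)\in\theta(\pi)$ exactly when $\pi$ identifies each of these pairs. Hence:
\begin{itemize}
\item[$(*)$] Whether $y\equiv z$ modulo $\theta(\pi)$ depends only on the values of $\pi$ at the arrays with support~$F(z)$.
\end{itemize}

For $i<\omega$, let $e_i\in M$ be equal to $x_1$ on row~$i$ and to $0$ elsewhere. For $j<\omega_1$, let $e'_j\in M$ be equal to $x_2$ on column~$j$ and to $0$ elsewhere. We claim that
\begin{align}
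y&\equiv y\wedge e_i\pmod{\theta(\pi_{i,\infty})}&&\text{for all }i\in\omega-F(0),\label{E:row}\\
y&\equiv y\wedge e'_j\pmod{\theta(\pi_{\infty,j})}&&\text{for all }j\in\omega_1-F(0).\label{E:col}
\end{align}
As $X_1$ is distributive, $\theta(\pi_{i,\infty})$ is the intersection of the congruences $\theta(h\circ\pi_{i,\infty})$, where $h\colon X_1\to\two$ ranges over the bound-preserving homomorphisms. We work modulo one of these. If $h(x_1)=1$, then $e_i\equiv1$, so $y\wedge e_i\equiv y$. If $h(x_1)=0$, then $h(x_3)=1$, so $h$ extends~$h_0$. Hence $h\circ\pi_{i,\infty}$ agrees with $h_0\circ\pi_{\infty,\infty}$ on the arrays with support~$F(0)$, and $(*)$ gives $y\equiv0\equiv y\wedge e_i$. This proves~\eqref{E:row}. The proof of \eqref{E:col} is the same.

Choose $j<\omega_1$ outside the countable set $F(0)\cup\bigcup_{i<\omega}F(y\wedge e_i)$. Then choose $i<\omega$ outside the finite set $F(0)\cup F(y\wedge e'_j)$. The map $\pi_{i,j}$ agrees with $\pi_{i,\infty}$ on the arrays with support $F(y\wedge e_i)$, and with $\pi_{\infty,j}$ on those with support $F(y\wedge e'_j)$. By~$(*)$, the relations \eqref{E:row} and \eqref{E:col} both hold modulo $\theta(\pi_{i,j})$. Since $x_1\wedge x_2=0$, we obtain
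\[
y\equiv y\wedge e_i\wedge e'_j\equiv0\pmod{\theta(\pi_{i,j})}.
\]
Finally, $\pi_{i,j}$ agrees with $\pi_{\infty,\infty}$ on the arrays with support~$F(0)$, and $(*)$ gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ext}]
By duality we may assume that $K\in\cV$. Let $C$ be the chain $\set{0,\dots,n}$. For $0<k<n$, let $t_k\colon C\to X_0$ send $c$ to $0$, $x_3$, or $1$ according as $c<k$, $c=k$, or $c>k$. Put
\[
L=\setm{(c,m_1,\dots,m_{n-1})\in C\times M^{n-1}}{m_k(\infty,\infty)=t_k(c)\text{ for }0<k<n}.
\]
This is a bounded lattice in~$\cV$, of cardinality~$\aleph_1$. The elements whose arrays have a given support form a sublattice isomorphic to a finite product of copies of $C$, $X_1$, $X_2$, and~$K$. These sublattices form a directed family with union~$L$, so $L$ is congruence $(n+1)$-permutable by Lemma~\ref{L:perm}.

Let $B$ be a lattice that is a congruence-preserving extension of~$L$. For $k<n$, let $\psi_k\colon L\to\two$ take the value $1$ exactly when $c>k$, and put $\theta_k=\theta(\psi_k)$. For $0<k<n$, the projection $\rho_k\colon L\to M$ onto the coordinate~$m_k$ is surjective, so $B/\theta(\rho_k)$ is a congruence-preserving extension of~$M$. Moreover, $\psi_{k-1}=h_0\circ\pi_{\infty,\infty}\circ\rho_k$, while $\psi_k$ factors through $\pi_{\infty,\infty}\circ\rho_k$. Thus Lemma~\ref{L:key} shows that, for every $y\in B$ between the bounds $0$ and $1$ of~$L$,
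\begin{equation}\label{E:step}
y\equiv0\pmod{\theta_{k-1}}\quad\Longrightarrow\quad y\equiv0\pmod{\theta_k}\qquad(0<k<n).
\end{equation}

Suppose that $B$ is congruence $n$-permutable. Put
\[
\alpha=\bigcap\famm{\theta_k}{k<n\text{ odd}},\qquad\beta=\bigcap\famm{\theta_k}{k<n\text{ even}}.
\]
Let $a_c\in L$ have first coordinate $c$ and constant arrays, so that $a_0=0$ and $a_n=1$. The pair $(a_k,a_{k+1})$ belongs to $\theta_l$ for all $l\ne k$. So it belongs to $\alpha$ for even~$k$ and to $\beta$ for odd~$k$. By $n$-permutability there are $0=b_0,\dots,b_n=1$ in~$B$ such that $(b_k,b_{k+1})$ belongs to $\beta$ for even~$k$ and to $\alpha$ for odd~$k$. In either case
\[
b_k\equiv b_{k+1}\pmod{\theta_k}.
\]
Replacing $b_k$ by $(b_k\vee0)\wedge1$, we may assume that $0\le b_k\le1$.

We have $b_1\equiv0$ modulo~$\theta_0$. If $0<k<n$ and $b_k\equiv0$ modulo~$\theta_{k-1}$, then \eqref{E:step} gives $b_{k+1}\equiv b_k\equiv0$ modulo~$\theta_k$. By induction, $1=b_n\equiv0$ modulo~$\theta_{n-1}$. This is impossible, since $\psi_{n-1}$ separates $0$ and~$1$.
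\end{proof}

\begin{corollary}
Let $\cV$ be as in Theorem~\textup{\ref{T:ext}}, and let $F$ be the free bounded lattice of~$\cV$ on $\aleph_1$ generators. There is no $n\ge2$ for which $F$ has a congruence $n$-permutable, congruence-preserving lattice extension.
\end{corollary}

\begin{proof}
The lattice $L$ of Theorem~\ref{T:ext} is a quotient of~$F$. The corresponding quotient of such an extension of~$F$ would be such an extension of~$L$.
\end{proof}

\end{document}
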